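# The phase transition of the double-well McKean–Vlasov equation with stable noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dawson's double-well model with the Brownian motion replaced by a symmetric α-stable process, 1 ≤ α ≤ 2. For coupling θ ≥ 1 we prove that there is a single critical noise intensity, with exactly three stationary laws below it and exactly one otherwise. Every solution converges, and a Lipschitz separatrix divides the two stable basins. The main tool is a Lee–Yang theorem for stationary laws that have no Gibbs formula. For every α < 2 we show that Dawson's picture fails at weak coupling: there may be no transition at all, or at least five stationary laws. For Cauchy noise we compute the whole phase diagram, which has a tricritical point.

## 1. Introduction

Let Z be a Lévy process with $Ee^{ikZ_t}=e^{-t|k|^\alpha}$, where $\alpha\in[1,2]$ throughout. For $\theta,\sigma>0$ consider

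$$dX_t=\big[X_t-X_t^3-\theta(X_t-EX_t)\big]dt+\sigma\,dZ_t. \tag{1}$$

Initial laws belong to $\mathcal P_1$, the laws on ℝ with finite first moment. We write $S_t\mu$ for the law at time t started from μ, and $W_p$ for the Wasserstein distances.

### Previous results

**Brownian noise.** For every θ > 0 there is a threshold $\sigma_c$, with three stationary laws for $\sigma<\sigma_c$ and one for $\sigma\ge\sigma_c$. This is due to Dawson [D]; Tugaut [T2] treats more general potentials.

Convergence of solutions is proved in [T1, B] using the free energy. Local rates are obtained in [MR], where the determination of the basins of attraction is noted as open; see also [HWX]. Qu, Yao and Zhi [QYZ] describe parts of the basins using stochastic order. They conjecture that an unordered invariant separatrix divides the two stable basins.

**Jump noise.** For α < 2 neither the Gibbs formula nor the gradient-flow structure is available. Uniqueness and exponential convergence are known when the interaction is small, with a bound that depends on the noise [LMW, BW].

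Bao and Wang [BW, Example 1.5] prove that (1) has *at least* three stationary laws when $1<\alpha<2$, $\theta>1+6/((\alpha-1)(\alpha+2))$ and σ is small. They leave convergence in the presence of several stationary laws for future work. To my knowledge, no sharp threshold, exact count in the non-uniqueness regime, or global convergence theorem in that regime was known for (1) with any α < 2.

### New results

Put $b=\theta-1$ and $\varepsilon=\sigma^\alpha$. Let $\pi_h$ be the invariant law of the frozen equation

$$dY_t=B(Y_t)\,dt+\sigma\,dZ_t,\qquad B(x)=h-bx-x^3, \tag{2}$$

and let $M(h)$ be its mean. The stationary laws of (1) are exactly the $\pi_h$ with $h=\theta M(h)$. Since M is odd, $\pi_0$ is always one of them.

**Theorem 1 (Lee–Yang property).** *If $b\ge0$, there is a nonzero positive measure Λ on ℝ such that*
$$M(h)=\int\frac{h}{h^2+t^2}\,\Lambda(dt),\qquad h>0.$$

For α = 2, M is a multiple of the logarithmic derivative of a partition function. The formula then expresses the fact that its zeros are imaginary [SG].

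**Theorem 2 (sharp transition).** *Let θ ≥ 1. There is $\sigma_c\in(0,\infty)$ such that (1) has exactly one stationary law for $\sigma\ge\sigma_c$, and exactly three for $\sigma<\sigma_c$. The three laws are $\pi_{-h_+},\pi_0,\pi_{h_+}$, where $h_+>0$ and $h_+\to0$ as $\sigma\uparrow\sigma_c$.*

**Theorem 3 (global dynamics).** *Let θ ≥ 1 and $\mu\in\mathcal P_1$.*

*(a) $S_t\mu$ converges in $W_\infty$ to a stationary law.*

*(b) Let $\sigma<\sigma_c$, and let $\mathcal B_-,\Sigma,\mathcal B_+$ be the basins of $\pi_{-h_+},\pi_0,\pi_{h_+}$. The sets $\mathcal B_\pm$ are $W_1$-open, and no two distinct elements of Σ are stochastically ordered. There is a number $r(\mu)$ such that the translate of μ by r lies in $\mathcal B_-$, Σ or $\mathcal B_+$ according as $r<r(\mu)$, $r=r(\mu)$ or $r>r(\mu)$. The function $r(\cdot)$ is 1-Lipschitz for $W_\infty$ and vanishes on symmetric laws.*

*(c) If θ > 1 and $\sigma\ne\sigma_c$, the convergence in (a) is exponentially fast.*

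Part (b) includes α = 2. It therefore establishes the separatrix picture proposed in [QYZ] for additive noise and θ ≥ 1.

Unlike in the Brownian case, some lower bound on θ is necessary in Theorem 2.

**Theorem 4 (weak coupling).** *Let $1\le\alpha<2$.*

*(a) There is $\theta_0>0$ such that, for $\theta<\theta_0$, equation (1) has exactly one stationary law for every σ > 0.*

*(b) There is $\theta_1>1/4$ such that, for each $\theta\in(1/4,\theta_1)$ and all sufficiently small σ, equation (1) has at least five stationary laws. It has at least seven if $\alpha\ge5/3$.*

**Theorem 5 (Cauchy noise).** *Let α = 1. If θ ≤ 1/4, the stationary law is unique for every σ. For θ > 1/4 put*
$$\sigma_c=\tfrac23\sqrt{(\theta-\tfrac13)^+},\qquad \sigma_*=2\Big(\frac{4\theta-1}{3}\Big)^{3/2}.$$
*The exact number of stationary laws is as follows.*

| Coupling | One | Three | Five |
|---|---|---|---|
| $1/4<\theta<3/8$ | $\sigma>\sigma_*$ | $\sigma\le\sigma_c$ or $\sigma=\sigma_*$ | $\sigma_c<\sigma<\sigma_*$ |
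| $\theta\ge3/8$ | $\sigma\ge\sigma_c$ | $\sigma<\sigma_c$ | never |

*For $1/4<\theta<3/8$ the transition is discontinuous: the asymmetric laws appear at $\sigma_*$ with means $\pm\sqrt{3-8\theta}$.*

We do not determine the full diagram for $1<\alpha<2$ and θ < 1, nor the dynamics for θ < 1.

## 2. Preliminaries

### Coupling

Allow h in (2) to be a continuous function of time. The equation is an ODE for $Y-\sigma Z$ and has a unique global solution path by path. By Gronwall's lemma, $Y-\sigma Z$ depends continuously on the initial point and the parameters. It also depends continuously on the noise path, under bounded a.e. convergence on compact time intervals.

Every continuous path from 0 lies in the support of Z. Hence, from any starting point, $Y_t$ charges every nonempty open set when t > 0. We call this *irreducibility*.

Solutions that we compare are always driven by the same Z. If $X,X'$ have forces $h_t,h'_t$, then $\delta=X-X'$ satisfies

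$$\dot\delta_t=h_t-h'_t-c_t\delta_t,\qquad c_t=b+X_t^2+X_tX_t'+X_t'^2\ \ge\ b+\delta_t^2/4. \tag{3}$$

### The frozen equation

The generator of (2) is $A=\varepsilon L+B\partial_x$, where $L=-(-\Delta)^{\alpha/2}$. For $0<\gamma\le1$ with $\gamma<\alpha$, the function $L(1+x^2)^{\gamma/2}$ is bounded, so
$$A(1+x^2)^{\gamma/2}\le C-C^{-1}|x|^{2+\gamma}.$$
Thus an invariant law exists. Its moment of order $2+\gamma$ is bounded uniformly for bounded $b,h,\varepsilon$.

If $b\ge0$, (3) gives $|\delta_t|\le\sqrt{2/t}$ for two solutions of (2). So $\pi_h$ is unique and attracts every solution. For α = 2 these facts are classical for all b.

For α < 2 we use the following case of Luo and Wang [LW, Theorems 1.1(a) and 4.2]. Given $\sigma_0>0$, there are $C,\lambda>0$ such that the semigroup of (2) satisfies

$$W_1(\mu P_t,\mu'P_t)\le Ce^{-\lambda t}W_1(\mu,\mu')\qquad(b\ge-1,\ h\in\mathbb R,\ \sigma\ge\sigma_0). \tag{4}$$

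Their constants, reproduced in [BW, Appendix], depend only on a one-sided bound for $B(x)-B(y)$ and a lower bound for the overlap of the Lévy measure with its translates. This gives the stated uniformity.

By tightness and uniqueness, $\pi_h$ and its first two moments are continuous in $(b,h,\varepsilon)$ for ε > 0. By Itô's formula,

$$\varepsilon\pi_h(Lf)+\pi_h(Bf')=0 \tag{5}$$

for $f\in C_b^2$ with $Bf'\in L^1(\pi_h)$. If α > 1, this also holds for $f(x)=x$. Taking $f'\in C_c^\infty$ shows that every limit of $\pi_h$ as ε → 0 is carried by the zeros of B.

### The nonlinear equation

By (3), comparison with the stationary solution for h = 0 shows that forced solutions starting in $\mathcal P_1$ have finite, continuous means. Picard iteration on $h_t=\theta EX_t$, again using (3), shows that (1) is well posed.

**Lemma 6.** *The difference of two solutions of (1) satisfies*
$$E|\delta_t|\le e^tE|\delta_0|,\qquad E\delta_t^+\le e^tE\delta_0^+,\qquad |\delta_t|\le D(t):=\frac{2}{\sqrt{1-e^{-2t}}}\quad a.s.$$
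*In particular, $S_t$ preserves stochastic order, and $|\delta_t|\le3$ for t ≥ 1.*

*Proof.* By (3),
$$\tfrac d{dt}|\delta|\le\theta E|\delta|-b|\delta|-|\delta|^3/4,$$
and the same holds for $\delta^+$. Since $\theta-b=1$, taking expectations gives the first two bounds.

The function D solves $\dot D=D-D^3/4$ with $D(0+)=\infty$. Jensen's inequality therefore gives $E|\delta_t|\le D(t)$. Insert this in the displayed inequality and compare with D once more. ∎

### Linear response

Let $b\ge0$, and let Y be the stationary solution of (2). For real η put
$$K_\eta(t)=E\exp\Big(-\int_0^t\big[b+3Y_s^2+\eta(1+Y_s^2)\big]ds\Big).$$
Expanding $c_t$ shows that, for $0<\eta\le1$,

$$|X_t-Y_t|,\ |X'_t-Y_t|\le\eta/6\quad\Longrightarrow\quad|c_t-b-3Y_t^2|\le\eta(1+Y_t^2). \tag{6}$$

**Lemma 7.** *Let $b\ge0$. There are $C,\lambda>0$, locally uniform in $(b,h,\varepsilon)$, such that $K_\eta(t)\le Ce^{-\lambda t}$ for small $|\eta|$. The law $\pi_h$ is stochastically increasing in h, and*
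$$|M(h')-M(h)|\le(4|h'-h|)^{1/3},\qquad M'(h)=\int_0^\infty K_0(t)\,dt>0.$$
*The last expression is continuous in $(b,h,\varepsilon)$.*

*Proof.* Solutions of (2) are ordered by their starting points. With irreducibility, this gives
$$\sup_xE_xe^{-\int_0^1Y_s^2ds}\le\max_\pm E_0e^{-\int_0^1(Y_s^\pm)^2ds}<1.$$
The middle expression is continuous in the parameters. The Markov property now gives the exponential bound, and dominated convergence gives the continuity of $\int K_0$.

Let X have force $h'$, with $X_0=Y_0$. By (3), $\delta=X-Y$ satisfies
$$\delta_t=(h'-h)\int_0^te^{-\int_s^tc}\,ds,\qquad|\delta_t|\le(4|h'-h|)^{1/3}.$$
Letting $t\to\infty$ gives the stochastic order and the bound on M. By (6), the difference quotient of M lies between $\int K_\eta$ and $\int K_{-\eta}$ when $h'$ is close to h. Let $h'\to h$ and then η → 0. ∎

## 3. The Lee–Yang property

The Fourier transform turns the stationary equation into a third-order ODE, as in the physics literature on confined Lévy flights [CKGMT]. We express the mean through the adjoint ODE and then control the arguments of its solutions.

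Let $\phi(k)=\int e^{-ikx}\pi_h(dx)$ and $q(k)=\varepsilon k^{\alpha-1}$. The functions $\phi,\phi',\phi''$ are bounded and continuous. Apply (5) to Schwartz functions whose Fourier transforms are supported away from 0. This gives
$$\phi'''=b\phi'+(q+ih)\phi\qquad\text{on }(0,\infty),$$
first in distributions and hence classically.

For T > 0 and $s\in\mathbb C$, consider on $0\le\tau\le T$ the equation

$$\dddot y=b\dot y+Qy,\qquad Q(\tau)=q(T-\tau)+s. \tag{7}$$

When $y(T)\neq0$, put $w=\dot y(T)/y(T)$ and $p=\ddot y(T)/y(T)$.

If $s=ih$, differentiation shows that
$$y(\tau)\phi''(T-\tau)+\dot y(\tau)\phi'(T-\tau)+\big(\ddot y(\tau)-by(\tau)\big)\phi(T-\tau)$$
is constant. We have $\phi(0)=1$, $\phi'(0)=-iM(h)$ and $\phi''(0)\in\mathbb R$. Compare the values at τ = T and τ = 0, divide by $y(T)$, and take imaginary parts:

$$\big|\operatorname{Im}p-M(h)\operatorname{Re}w\big|\le C\,\frac{|y(0)|+|\dot y(0)|+|\ddot y(0)|}{|y(T)|}. \tag{8}$$

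Here C does not depend on T or y. So far the sign of b has played no role.

**Lemma 8.** *Let $b\ge0$ and $\operatorname{Im}s>0$. Solve (7) with $(y,\dot y,\ddot y)(0)=(1,\zeta,\zeta^2)$, where ζ is the principal cube root of $Q(0)$. Then $y,\dot y,\ddot y$ do not vanish on $[0,T]$, and*
$$0<\arg(\dot y/y)<\arg(\ddot y/y)<\arg Q<\pi.$$

*Proof.* Put
$$J_1=\operatorname{Im}(\dot y\,\bar y),\qquad J_2=\operatorname{Im}(\ddot y\,\overline{\dot y}),\qquad J_3=\operatorname{Im}(Qy\,\overline{\ddot y}).$$
All three are positive at τ = 0. As long as they remain positive, the three products have arguments $a_1,a_2,a_3\in(0,\pi)$. The sum of these arguments equals $\arg Q$ modulo 2π, and equals it exactly at τ = 0. By continuity,
$$a_1+a_2+a_3=\arg Q<\pi.$$

Equation (7) gives, for τ < T,
$$\dot J_1=\operatorname{Im}(\ddot y\,\bar y),\qquad \dot J_2=\operatorname{Im}(Qy\,\overline{\dot y}),\qquad \dot J_3=\operatorname{Im}(Q\dot y\,\overline{\ddot y})+b\dot J_2-\dot Q\,\dot J_1.$$
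The three products here have arguments $a_1+a_2$, $a_2+a_3$ and $a_1+a_3$, all in $(0,\pi)$. Also $\dot Q$ is real and nonpositive, because α ≥ 1.

Hence all three $J_i$ increase as long as they are positive. They therefore stay positive on $[0,T]$. ∎

**Proof of Theorem 1.** Use the solution in Lemma 8. Then $w(s)$ and $p(s)$ are holomorphic in the upper half-plane ℍ. Put $\tilde w=w(-\bar s)$ and $\tilde p=p(-\bar s)$; their complex conjugates are holomorphic in s. Since $q(0)\ge0$, Lemma 8 gives
$$0<\arg w<\arg p<\arg s,\qquad 0<\arg\tilde w<\arg\tilde p<\pi-\arg s.$$
Therefore each of the four terms on the right of
$$\operatorname{Im}\big[(p-\overline{\tilde p})(\bar w+\tilde w)\big]=\operatorname{Im}(p\bar w)+\operatorname{Im}(\tilde p\,\overline{\tilde w})+\operatorname{Im}(p\tilde w)+\operatorname{Im}(\tilde pw)$$
is positive. It follows that
$$F_T(s)=\frac{p-\overline{\tilde p}}{w+\overline{\tilde w}}$$
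is a holomorphic map of ℍ into itself. At $s=ih$ it equals $i\operatorname{Im}p/\operatorname{Re}w$.

We claim that $F_T(ih)\to iM(h)$ as $T\to\infty$, for each h > 0. Here $\arg Q\le\pi/2$, so all six products in the proof of Lemma 8 have nonnegative real part. Hence $|y|$, $|\dot y|$ and $|\ddot y|$ are nondecreasing, $|y|$ is convex, and
$$\tfrac{d^2}{d\tau^2}|\dot y|^2\ge2|\ddot y|^2\ge2|\zeta|^4,\qquad\tfrac{d^2}{d\tau^2}|y|^2\ge2|\dot y|^2.$$
Integrating gives $|y(T)|\ge|\zeta|^2T^2/\sqrt6$. By convexity,
$$|y(T)|\operatorname{Re}w=\frac{d|y|}{d\tau}(T)\ge\frac{|\zeta|^2T^2/\sqrt6-1}{T}.$$
Since $|\zeta|\ge h^{1/3}$, dividing (8) by $\operatorname{Re}w$ proves the claim.

Holomorphic self-maps of ℍ form a normal family. So there is a holomorphic F on ℍ with $\operatorname{Im}F\ge0$ and $F(ih)=iM(h)$. The Herglotz representation gives
$$M(h)=c_0h+\int\frac h{h^2+t^2}\,\Lambda(dt),\qquad c_0\ge0,\quad\Lambda\ge0.$$
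By Lemma 7, $0<M(h)\le(4h)^{1/3}$. Thus $c_0=0$ and $\Lambda\ne0$. ∎

## 4. The sharp threshold

Write $\chi(b,\varepsilon)=M'(0)$. Rescaling space by $\ell=\varepsilon^{1/(2+\alpha)}$ and time by $\ell^{-2}$ gives

$$\chi(b,\varepsilon)=\ell^{-2}\chi(b\ell^{-2},1). \tag{9}$$

**Proposition 9.** *For $b\ge0$, χ is strictly decreasing in ε.*

*Proof.* For b = 0 this follows from (9). Let b > 0, h = 0, $\varepsilon<\varepsilon'$ and $\lambda=\varepsilon/\varepsilon'$.

Let Y and $Y'$ solve (2) with intensities ε and $\varepsilon'$, and let π and $\pi'$ be their invariant laws. The accelerated process $\hat Y_t=Y_{t/\lambda}$ has invariant law π, intensity $\varepsilon'$ and drift $B/\lambda$. Put
$$g(x)=b+3x^2,\qquad G_t=\int_0^tg(Y_s)\,ds,\qquad R(x)=E_x\int_0^\infty e^{-G_t}dt.$$
Define $\hat R$ and $R^\sharp$ in the same way from $\hat Y$ and $Y'$. By Lemma 7, it suffices to prove

$$\pi'(R^\sharp)\le\pi(\hat R)<\pi(R). \tag{10}$$

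*First inequality.* Let $\mathcal S$ be the class of bounded, continuous, nonnegative even functions that are nonincreasing on $[0,\infty)$. It is closed under products. It is also closed under convolution with symmetric stable densities, since these are unimodal and convolution preserves symmetric unimodality.

Approximate Z on $[0,t]$ by its step function on a grid of mesh $t/n$. By Section 2, the solutions at time t converge. One step of the approximation acts by $f\mapsto(f*\rho)\circ\Phi$, where ρ is a symmetric stable density and Φ is the flow of the drift over one step.

The map Φ is odd and increasing, and $|\Phi|$ is smaller for the drift $B/\lambda$ than for B. By induction and passage to the limit, the semigroups of $Y'$ and $\hat Y$ preserve $\mathcal S$, and $P'_tf\le\hat P_tf$ for $f\in\mathcal S$. Letting $t\to\infty$ gives $\pi'(f)\le\pi(f)$.

Now $e^{-ug}\in\mathcal S$ for u > 0. Approximating the time integrals by Riemann sums and using the Markov property, we get $R,\hat R\in\mathcal S$ and $R^\sharp\le\hat R$. Hence $\pi'(R^\sharp)\le\pi'(\hat R)\le\pi(\hat R)$.

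*Second inequality.* Let
$$U_\lambda f(x)=E_x\int_0^\infty e^{-\lambda G_t}f(Y_t)\,dG_t$$
be the resolvent of Y time-changed by G. Then $R=U_1(1/g)$ and $\hat R=\lambda U_\lambda(1/g)$. The resolvent identity gives

$$\hat R=\lambda R+(1-\lambda)\,\lambda U_\lambda R. \tag{11}$$

The Markov operator $\lambda U_\lambda$ preserves the finite measure $g\pi$. Indeed, for a two-sided stationary version of Y, a shift of time gives
$$\pi(g\,\lambda U_\lambda f)=E\Big[(gf)(Y_0)\int_0^\infty\lambda g(Y_{-t})\,e^{-\lambda\int_{-t}^0g(Y_s)ds}dt\Big]=\pi(gf).$$

Fix r > 0, and let $f=1_{\{|x|<r\}}$ and $u=\lambda U_\lambda f$. By irreducibility, $0<u<1$. So $f-u$ has the same sign as $g(r)-g$ wherever $|x|\ne r$. Since $\pi(g(f-u))=0$,

$$g(r)\,\pi(f-u)=\pi\big((g(r)-g)(f-u)\big)>0. \tag{12}$$

The function R is not constant. Otherwise the Markov property would give $R\cdot E_x(1-e^{-G_t})\le t$. Fatou's lemma would then give $Rg(x)\le1$ for all x, which is impossible.

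Thus R is a constant plus a nonzero positive mixture of the functions $1_{\{|x|<r\}}$. By (12), $\pi(\lambda U_\lambda R)<\pi(R)$. Together with (11), this proves (10). ∎

**Proof of Theorem 2.** By Theorem 1, $M(h)/h$ has strictly negative derivative on $(0,\infty)$, and it decreases from χ to 0. So $h=\theta M(h)$ has exactly one positive solution $h_+$ if $\theta\chi>1$, and none otherwise. In the first case, the negative derivative gives

$$\theta M'(h_+)<1. \tag{13}$$

As ε → 0, the second moment $m_2$ of $\pi_0$ tends to 0. Jensen's inequality gives $\chi\ge1/(b+3m_2)$, so $\theta\chi>1$ for small ε. As ε → ∞, χ tends to 0 by (9) and Lemma 7. By continuity and Proposition 9, θχ crosses 1 at exactly one value $\sigma_c$.

Finally, fix h > 0. The inequality $\theta M(h)<h$ holds at $\sigma_c$, hence also for nearby σ. For such $\sigma<\sigma_c$ we have $h_+<h$. ∎

## 5. Global dynamics

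In this section θ ≥ 1. Stochastic order was used for the Brownian equation in [QYZ]. The additional ingredient here is a dichotomy that takes the place of the free energy.

**Lemma 10.** *For any two solutions of (1), one of the following holds.*

*(i) From some deterministic time on, $\delta_t\ge0$ a.s., or from some deterministic time on, $\delta_t\le0$ a.s.*

*(ii) $|\delta_t|\le\min\{6e^{-b(t-1)},\sqrt{8/(t-1)}\}$ a.s. for all t > 1.*

*Proof.* Let u and l solve the deterministic equation
$$\dot z=\theta E\delta_t-bz-z^3/4,$$
with $u(1)=3$ and $l(1)=-3$. By Lemma 6 and (3), we have $l\le\delta\le u$ a.s. as long as $l\le0\le u$. If u or l reaches 0, the solutions are ordered at that time, and they stay ordered by Lemma 6.

Otherwise $|\delta|\le d:=u-l$ for all t ≥ 1. Since $u^3-l^3\ge d^3/4$, we have $\dot d\le-bd-d^3/16$. This gives (ii). ∎

**Proof of Theorem 3(a).** Let $m_t$ be the mean of $S_t\mu$. By Lemma 6, $W_\infty(S_t\mu,\pi_0)\le3$ for t ≥ 1. So this part of the orbit is precompact in $W_1$, and m is bounded.

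Fix τ > 0 and apply Lemma 10 to solutions started from μ and $S_\tau\mu$. In case (i), eventually $E|\delta_t|=\pm(m_{t+\tau}-m_t)$ with a fixed sign. This function is integrable because its integral telescopes. Then
$$E|\delta_t|\le e\int_{t-1}^tE|\delta_s|\,ds\to0.$$
In both cases, therefore, $W_1(S_t\mu,S_{t+\tau}\mu)\to0$. Hence every limit point of the orbit is stationary.

Suppose that $\liminf m_t<a<\limsup m_t$. Since m is continuous, some limit point has mean a. Apply Lemma 10 to μ and this stationary law. Then $m_t-a$ eventually has one sign or tends to 0, a contradiction. So $m_t$ has a limit $m_\infty$.

Let Y be a stationary solution whose law is a limit point, and put $\delta=X-Y$. By (3),
$$\tfrac d{dt}|\delta|\le\theta|m_t-m_\infty|-|\delta|^3/4,\qquad|\delta_1|\le3.$$
Consequently

$$\|X_t-Y_t\|_{L^\infty}\to0, \tag{14}$$

for any coupling of the initial values. ∎

**Proof of Theorem 3(b).** *The set Σ is unordered.* Suppose that $X_0\ge X_0'$ have distinct laws in Σ. By (3), $u(t)=E\delta_t$ is positive for all t, and it tends to 0.

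Since $\theta\chi>1$, we can choose $\eta,T>0$ with $\theta\int_0^TK_\eta>1$, where $K_\eta$ is defined at h = 0. By (3), (6) and (14), there is $t_1$ such that
$$u(t)\ge\theta\int_{t_1}^tK_\eta(t-s)u(s)\,ds,\qquad t\ge t_1.$$
Let $u_0=\frac12\min_{[t_1,t_1+T]}u>0$. At the first time $t>t_1+T$ with $u(t)=u_0$, the right side exceeds $u_0$. This is a contradiction.

By (a) and order preservation, every law strictly above an element of Σ therefore lies in $\mathcal B_+$.

*The basins $\mathcal B_\pm$ are open.* Let $\mu\in\mathcal B_+$. Choose $1\le t_0<t_1$ such that m > 0 on $[t_0,t_1]$ and $\theta\int_{t_0}^{t_1}m_s\,ds>3$. By Lemma 6, these conditions persist on a $W_1$-neighbourhood of μ.

For a solution X starting in that neighbourhood, let $\delta=X-Y$, where Y is stationary with law $\pi_0$. Since $c_t\ge0$, (3) gives
$$e^{\int_{t_0}^{t_1}c}\,\delta_{t_1}\ge-3+\theta\int_{t_0}^{t_1}EX_s\,ds>0.$$
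So the law of $X_{t_1}$ is strictly above $\pi_0$, and it lies in $\mathcal B_+$. The case of $\mathcal B_-$ is symmetric.

*Translates.* Let $X_0\sim\mu$ and $Y_0\sim\pi_{h_+}$. As $r\to\infty$, $\min(X_0+r,Y_0)\to Y_0$ in $L^1$. By openness and order preservation, the law of $X_0+r$ lies in $\mathcal B_+$ for large r. Likewise it lies in $\mathcal B_-$ for very negative r.

The two corresponding sets of r are disjoint open half-lines. Their complement is nonempty, and it is a single point $r(\mu)$ because Σ is unordered.

If $W_\infty(\mu,\mu')\le d$, each law is below the translate of the other by d. Hence $|r(\mu)-r(\mu')|\le d$. Symmetric laws remain symmetric, so they belong to Σ. ∎

**Proof of Theorem 3(c).** Now b > 0. Let the limit be $\pi_h$, and take $\delta=X-Y$ as in (14).

Suppose first that $\sigma<\sigma_c$ and h = 0. Since Σ is unordered, case (i) of Lemma 10 forces δ = 0 eventually. Case (ii) gives the rate b.

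In all other cases $\theta M'(h)<1$, by (13) or Proposition 9. By Lemma 7, choose η > 0 and $\lambda\in(0,b)$ with $\theta\int_0^\infty e^{\lambda t}K_{-\eta}(t)\,dt<1$. By (3), (6) and (14), for some $t_1$ the function $u=E|\delta|$ satisfies
$$u(t)\le3e^{-b(t-t_1)}+\theta\int_{t_1}^tK_{-\eta}(t-s)u(s)\,ds,\qquad t\ge t_1.$$
Taking the supremum of $e^{\lambda t}u(t)$ over bounded intervals gives $u(t)\le Ce^{-\lambda t}$. Finally, $\frac d{dt}|\delta|\le\theta u-b|\delta|$ gives $\|\delta_t\|_{L^\infty}\le C'e^{-\lambda t}$ for t ≥ 1. ∎

## 6. Cauchy noise

**Proof of Theorem 5.** For α = 1 we have $q\equiv\sigma$. The equation
$$w^3-bw=\sigma+ih$$
has no purely imaginary root. Deforming $(b,h)$ to $(0,0)$ shows that it has exactly one root $w=u+iv$ with u > 0.

Apply (8) to $y(\tau)=e^{w\tau}$ and let $T\to\infty$. This gives $\operatorname{Im}w^2=M(h)\operatorname{Re}w$, that is,
$$M(h)=2v.$$

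The stationary laws therefore correspond bijectively to the solutions, with u > 0, of
$$u^3-3uv^2-bu=\sigma,\qquad 3u^2v-v^3-bv=2\theta v.$$
The case v = 0 gives $\pi_0$. For $v\ne0$ the system becomes
$$v^2=3u^2+1-3\theta,\qquad\sigma=\Gamma(u):=2u(4\theta-1-4u^2).$$
So each root of $\Gamma(u)=\sigma$ with $u>u_0:=\sqrt{(\theta-1/3)^+}$ gives one pair of asymmetric laws.

If θ ≤ 1/4, then Γ < 0 on $(0,\infty)$, and there is no such root.

If θ > 1/4, then Γ increases up to $u_*=\sqrt{(4\theta-1)/12}$ and afterwards decreases to $-\infty$. We have $\Gamma(u_0)=\sigma_c$ and $\Gamma(u_*)=\sigma_*$. Moreover, $u_0<u_*$ exactly when θ < 3/8. This gives the table. At $u=u_*$ we have $(2v)^2=3-8\theta$. ∎

## 7. Weak coupling

In this section α < 2.

### Five and seven stationary laws

The weights in the next lemma are those suggested by the metastability theory of Imkeller and Pavlyukevich [IP]. We give a direct proof.

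**Lemma 11.** *Suppose B has three simple zeros $x_-<x_0<x_+$, and put $d_\pm=|x_\pm-x_0|$. Then, as σ → 0,*
$$M(h)\to M_0(h):=\frac{d_+^\alpha x_++d_-^\alpha x_-}{d_+^\alpha+d_-^\alpha}.$$
*If B has only one real zero, then $M(h)$ converges to that zero, which we also call $M_0(h)$.*

*Proof.* By Section 2, any limit of $\pi_h$ is carried by the zeros of B, and the means converge along the same sequence. This settles the case of one zero.

In the case of three zeros, call the limiting weights $\omega_-,\omega_0,\omega_+$. Let f be a smooth nondecreasing function that rises from 0 to 1 on $[x_0+\eta,x_0+2\eta]$, with η small. Then $Bf'\ge0$, so (5) gives $\pi_h(Lf)\le0$.

The function Lf is bounded and continuous, and the Lévy measure of $(r,\infty)$ is a constant times $r^{-\alpha}$. Passing to the limit gives
$$\omega_-(d_-+2\eta)^{-\alpha}+\omega_0(2\eta)^{-\alpha}-\omega_+(d_+-2\eta)^{-\alpha}\le0.$$
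Letting η → 0 yields $\omega_0=0$ and $\omega_-d_-^{-\alpha}\le\omega_+d_+^{-\alpha}$. The mirror argument gives the reverse inequality. ∎

**Proof of Theorem 4(b).** Put $H(h)=\theta M_0(h)-h$. We find points at which H has alternating signs.

First take θ = 1/4 and $h=1/4-\eta$, with η > 0 small. Then $B(x)=(1-x)(x+\frac12)^2-\eta$, so $x_+<1$, $d_+\to3/2$ and $d_-\asymp\sqrt\eta$. Lemma 11 gives, for some $c_0>0$,
$$H(h)\le\eta-c_0\eta^{\alpha/2}<0,$$
where the last inequality uses α < 2. Fix such a point $h_2\in(0,1/4)$. By continuity, $H(h_2)<0$ for all $\theta\in(1/4,\theta_1)$, for some $\theta_1\in(1/4,1)$.

Fix θ in this interval. At h = θ we have $B(x)=(1-x)(x^2+x+\theta)$, whose only real zero is 1. For h near θ the only real zero x is increasing in h, and $H(h)=x-x^3$. So there are points with $1/4<h_3<\theta<h_4$ and $H(h_3)>0>H(h_4)$.

For small σ, the continuous function $\theta M(h)-h$ has the same signs as H at $h_2,h_3,h_4$. It therefore has two positive zeros, and by oddness at least five zeros.

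Finally, put $a=1-\theta$. As h → 0,
$$x_0=-h/a+O(h^2),\qquad x_\pm=\pm\sqrt a+h/(2a)+O(h^2).$$
Lemma 11 gives $M_0'(0)=(1+3\alpha)/(2a)$. If $\alpha\ge5/3$ and θ > 1/4, then $\theta M_0'(0)>1$. So $H(h_1)>0$ for some $h_1\in(0,h_2)$, which gives a third positive zero for small σ. ∎

### Absence of a transition

**Proof of Theorem 4(a).** Theorem 5 covers α = 1, so let $1<\alpha<2$ and $\gamma=\alpha-1\in(0,1)$. Suppose that $\pi_h$ is stationary with mean m > 0, so that $h=\theta m$.

We show that, for small θ,

$$m\le Ch, \tag{15}$$

where C depends only on α. This is impossible when $C\theta<1$. The case m < 0 is symmetric.

Steps 1–3 prove (15) for $\sigma\le\sigma_0$, with $\sigma_0=\sigma_0(\alpha)\le1$. Step 4 treats $\sigma\ge\sigma_0$.

*Step 1: centring at the saddle.* Lemma 6 gives $m\le2$, so $h\le2\theta$. For small θ, B has a zero $-\xi$ with $0<\xi\le2h$, and $a:=1-\theta-3\xi^2\in[\frac12,1]$.

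Let $Y=X+\xi$ with $X\sim\pi_h$. The law of Y is invariant for the drift $ay+3\xi y^2-y^3$, and $E|Y|^3\le C$. The law of $-Y$ is invariant for the smaller drift $ay-3\xi y^2-y^3$. By pathwise comparison and (4), $-Y$ is stochastically below Y. Hence

$$m\le EY\le E\Phi(Y)\quad\text{for every odd }\Phi\text{ with }\Phi'\ge1\text{ and }E|\Phi(Y)|<\infty. \tag{16}$$

Put $\ell=(\varepsilon/(a\alpha))^{1/\alpha}$ and $\psi(z)=(1+|z|)^{-\gamma}$. Let $\rho_t$ be the density of $Z_t$. We use the standard facts

$$\partial_t\rho_t=L\rho_t,\qquad (z\rho_t)'=-\alpha t\,\partial_t\rho_t, \tag{17}$$

together with $\rho_1(z)\sim c_\alpha|z|^{-1-\alpha}$ and $z\rho_1'(z)\sim-(1+\alpha)\rho_1(z)$ as $|z|\to\infty$.

*Step 2: a negative moment.* Let $V_0=|\cdot|^{-\gamma}*\rho_1$. Then $V_0\in C_b^2$ and $V_0\asymp\psi$. Differentiate the identity $|\cdot|^{-\gamma}*\rho_t=t^{-\gamma/\alpha}V_0(t^{-1/\alpha}\,\cdot)$ at t = 1 to get
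$$\alpha LV_0+zV_0'=-\gamma V_0.$$
By (17), $|L\rho_1|\le C\rho_1$. So $|LV_0|\le CV_0$, and therefore $|zV_0'|\le CV_0$.

The function $V(y)=\ell^{-\gamma}V_0(y/\ell)$ is comparable to $(\ell+|y|)^{-\gamma}$ and satisfies $\varepsilon LV+ayV'=-a\gamma V$. By (5),
$$a\gamma\,EV(Y)=E\big[(3\xi Y^2-Y^3)V'(Y)\big]\le C\,E\big[|Y|^{1-\gamma}+|Y|^{2-\gamma}\big].$$
Thus

$$E(\ell+|Y|)^{-\gamma}\le C. \tag{18}$$

*Step 3: a test function.* Define
$$\mathcal HR=-\varepsilon LR-\big((ay-y^3)R\big)',\qquad\mathcal H_0F=-\alpha LF-(zF)'.$$
By (17), $\mathcal H_0\rho_t=\alpha(t-1)\partial_t\rho_t$. So $\mathcal H_0\rho_1=0$, and for T > 2,
$$F:=-\int_2^T\frac{\rho_t\,dt}{\alpha(t-1)}\qquad\text{satisfies}\qquad\mathcal H_0F=\rho_2-\rho_T.$$

At infinity, $(z^3\rho_1)'\sim(2-\alpha)c_\alpha|z|^{-\gamma}$, which is positive. Hence there are $N,c_1>0$ such that, on all of ℝ,
$$(z^3\rho_1)'+N\rho_2\ge3c_1\psi.$$
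Also,
$$\rho_T(z)\le C(T^{1/\alpha}+|z|)^{-1}\le CT^{(\gamma-1)/\alpha}\psi(z).$$
Fix T so large that $N\rho_T\le c_1\psi$. For this T we have $z^2|F|+|(z^3F)'|\le C\psi$.

Now put
$$R(y)=\ell^{-1-\alpha}\big(\rho_1+Na^{-1}\ell^2F\big)(y/\ell).$$
With $z=y/\ell$, a change of variables gives
$$\mathcal HR=\ell^{-\gamma}\Big[(z^3\rho_1)'+N(\rho_2-\rho_T)+Na^{-1}\ell^2(z^3F)'\Big].$$
Choose $\sigma_0$ so small that, for $\sigma\le\sigma_0$, we have ℓ ≤ 1 and the last term in the bracket is at most $c_1\psi$ in absolute value. Then
$$\mathcal HR\ge c_1(\ell+|y|)^{-\gamma},\qquad y^2|R(y)|\le C(\ell+|y|)^{-\gamma}.$$

The even function $\tilde R=1+4R/c_1$ therefore satisfies
$$\mathcal H\tilde R\ge3y^2-a+4(\ell+|y|)^{-\gamma}\ge1.$$
Let $f(y)=\int_0^y\tilde R$ and $\Phi=-\varepsilon Lf-(ay-y^3)\tilde R$. Then Φ is odd and $\Phi'=\mathcal H\tilde R\ge1$. The function f is the identity plus a $C_b^2$ function, so (5) applies to it. With (16) and (18), this gives
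$$m\le E\Phi(Y)=3\xi\,E\big[Y^2\tilde R(Y)\big]\le C\xi\le2Ch.$$

*Step 4: $\sigma\ge\sigma_0$.* Choose t such that $Ce^{-\lambda t}\le\frac12$ in (4). By (3), solutions with forces h and 0 and the same initial value differ by at most $te^th$ at time t. Hence
$$W_1(\pi_h,\pi_0)\le te^th+\tfrac12W_1(\pi_h,\pi_0).$$
This gives $m\le2te^th$, and completes the proof of (15). ∎
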